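\documentclass[pra,twocolumn,showpacs,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\calI}{{\cal I}}
\newcommand{\stat}[1]{\par\medskip\noindent\textit{#1}}
\begin{document}
\title{Linear monogamy and mixed state factorization law from the
determinant based separability test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It was shown in [Demianowicz, arXiv:1010.0395] that the entanglement
quantifier $\pi$, built from the determinant of a partially transposed two
qubit state, obeys a monogamy relation for pure states of three qubits and a
factorization law for pure inputs. Here we treat mixed states and any number
of qubits. Let $\nu_{AB}$ be the positive root of
$\det(\rho_{AB}^{\Gamma}+x\rho_A\otimes\id)$, or zero if $\rho_{AB}$ is
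separable. Our main result is that $\sum_j\nu_{AB_j}\le1$ in every multiqubit
state, and that this is the only constraint on these numbers. The inequality
is strictly stronger than the Osborne--Verstraete inequality. It gives
multiqubit monogamy of $\pi$ with the best possible exponent, and a sharp bound
on the sum of negativities that does not grow with the number of qubits. We
also prove, in a strengthened form, the mixed state factorization law for
$\pi$, which had only numerical support.
\end{abstract}
\pacs{03.67.Mn}
\maketitle

Monogamy is one of the properties that set entanglement apart from classical
correlations: a system strongly entangled with one partner can be only weakly
entangled with the others. It is best understood for qubits. For two qubits,
positivity of the partial transposition is a complete separability criterion
\cite{ppt}, and the concurrence is given by a closed formula \cite{woot}.
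Coffman, Kundu, and Wootters proved that the squared concurrence is monogamous
for three qubits \cite{ckw}, and Osborne and Verstraete extended this to any
number of qubits \cite{ov}. Two qubit separability can moreover be read off
from a single determinant, which is the mean value of an observable on four
copies of the state \cite{adh}. Demianowicz \cite{dem} examined the quantifier
$\pi$ built from this determinant. He expressed it through the eigenvalues that
define the concurrence, derived a monogamy relation for pure three qubit
states, and proved that for pure inputs $\pi$ obeys the factorization law of
Konrad {\it et al.} \cite{konrad}. The corresponding inequality for mixed
inputs was checked there only by random sampling.

Many refinements of monogamy are now available. Some combine the
Osborne--Verstraete relation with scalar inequalities in order to treat other
functions of the concurrence \cite{tighter}, and others add multipartite terms
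to it \cite{strong}. The closest to our work is the monogamy of steering
ellipsoid volumes of Milne {\it et al.} \cite{milne}, in which the squared
concurrence of each pair is replaced by a larger quantity. It holds for pure
states of three qubits, but fails for mixed ones and for pure states of four
or more qubits \cite{cheng}. For the negativity the standard relations are
quadratic \cite{oufan}, and the tripartite one has recently been proved in all
dimensions by Lyu \cite{lyu}. A linear bound is known for singlet fractions
\cite{kkr}, but these miss many entangled states.

In this paper we prove a linear monogamy inequality for a quantity that is
nonzero on every entangled pair. It holds for all states of any number of
qubits. It implies the Osborne--Verstraete inequality and the linear singlet
bound, and for pure three qubit states it coincides with the volume relation.
We then settle the mixed state factorization law.

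We first fix the notation. An operator on one qubit is tacitly tensored with
identities, and $\Gamma$ is the transposition of the second qubit. For a two
qubit state $\rho$ let $\lambda_1\ge\dots\ge\lambda_4$ be the square roots of
the eigenvalues of
$\rho\,(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$. The
concurrence, the negativity \cite{vw}, and the determinant based measure are
\begin{align}
C(\rho)&=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\},\\
N(\rho)&=\|\rho^\Gamma\|_1-1,\\
\pi(\rho)&=\left(\max\{0,-16\det\rho^\Gamma\}\right)^{1/4}.
\end{align}
The formulas for $C$ and $\pi$ will also be applied to unnormalized positive
operators. We use the following known facts.

(i) The state $\rho$ is entangled iff $\det\rho^\Gamma<0$, and $\rho^\Gamma$
has at most one negative eigenvalue \cite{adh}.

(ii) One has $N(\rho)\le C(\rho)$ \cite{vadm}.

(iii) A filter $\rho\mapsto(K\otimes L)\rho(K\otimes L)^\dagger$ multiplies
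$C$ and $\pi$ by $|\det K\det L|$. Every full rank $\rho$ is obtained by a
filter with $\det K=\det L=1$ from
\begin{equation}\label{bell}
\rho_{Bdiag}=\textstyle\sum_{k=1}^4\lambda_k\Phi_k ,
\end{equation}
where $\Phi_k$ are the four Bell projectors in any prescribed order
\cite{filter,adh}.

Put $\pi_A=2\sqrt{\det\rho_A}$ and $r(x)=[x(x+2)^3/27]^{1/4}$, which is an
increasing bijection of $[0,1]$. The results we are going to improve are the
bounds \cite{adh}
\begin{equation}\label{oldbounds}
r^{-1}(\pi)\le C\le\pi,
\end{equation}
the relation for pure three qubit states with tangle $\tau$ \cite{dem},
\begin{equation}\label{mono3}
\sqrt{\tau^2/4+\pi_{AB}^4}+\sqrt{\tau^2/4+\pi_{AC}^4}=\pi_A^2,
\end{equation}
and the inequality for qubits $A,B_1,\dots,B_n$ \cite{ov},
\begin{equation}\label{ov}
\textstyle\sum_{j=1}^n C_{AB_j}^2\le\pi_A^2 .
\end{equation}

Our central quantity is
\begin{equation}\label{nu}
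\nu(\rho_{AB})=\min\{x\ge0:\ \rho_{AB}^\Gamma+x\,\rho_A\otimes\id\ge0\}.
\end{equation}
It vanishes exactly on separable states, and it is invariant under invertible
filters on $A$. If $\rho_A$ is not pure, the filter $(2\rho_A)^{-1/2}$ produces
the canonical state of Ref.~\cite{milne}, in which $\rho_A=\id/2$. Thus $\nu$
is the negativity of the canonical state. By (i), for an entangled state $\nu$
is the only positive root of the quartic
$\det(\rho_{AB}^\Gamma+x\rho_A\otimes\id)$. The constant term of this quartic
is the determinant of the separability test. All its coefficients are
homogeneous of degree four in $\rho_{AB}$, so each is the mean value of an
observable on four copies.

A spin flip of a single qubit gives \cite{reduction}
\begin{equation}\label{flip}
(\id\otimes\sigma_y)\rho_{AB}^\Gamma(\id\otimes\sigma_y)
=\rho_A\otimes\id-\rho_{AB}.
\end{equation}
If $\rho_A=\id/2$ and $p_1\ge\dots\ge p_4$ are the eigenvalues of $\rho_{AB}$,
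those of $\rho_{AB}^\Gamma$ are therefore $1/2-p_k$, and (cf.
Ref.~\cite{pal})
\begin{equation}\label{top}
\nu=N=\max\{0,2p_1-1\}.
\end{equation}

Two families of states indicate what to expect. The first is
\begin{equation}\label{W}
\sqrt{w}\,\ket{0}_A\ket{0\dots0}
+\sqrt{1-w}\,\ket{1}_A\textstyle\sum_j\sqrt{\eta_j}\,\ket{1_j},
\end{equation}
where $0<w<1$, $\sum_j\eta_j=1$, and in $\ket{1_j}$ only $B_j$ is excited. Its
canonical form has $w=1/2$. The marginals then have $p_1=(1+\eta_j)/2$, so
$\nu_{AB_j}=\eta_j$ for every $w$.

The second is the state $\chi_n$ associated with the optimal universal cloner
\cite{kkr}. It is the normalized projector onto the subspace in which
$B_1\dots B_n$ have spin $n/2$ and the total spin is $(n-1)/2$. On this
subspace the swaps satisfy $\sum_jS_{AB_j}=-1$. By symmetry each marginal is
the Werner state with singlet weight $(1+1/n)/2$, and so
\begin{equation}\label{cloner}
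\pi_A=1,\quad \nu_{AB_j}=C_{AB_j}=1/n,\quad \pi_{AB_j}=r(1/n).
\end{equation}

The first family saturates Eq.~(\ref{ov}). For the second, the left hand side
of Eq.~(\ref{ov}) is only $1/n$. In both, however, the numbers $\nu_{AB_j}$
add up to one. Our main result is that no state exceeds this value.

\stat{Theorem 1.} For every $n$ and every state, pure or mixed, of qubits
$A,B_1,\dots,B_n$,
\begin{equation}\label{main}
\sum_{j=1}^n\nu(\rho_{AB_j})\le1 .
\end{equation}
In particular, $\sum_jN(\rho_{AB_j})\le1$ whenever $\rho_A=\id/2$.

\stat{Proof.} If $\rho_A$ is pure, all terms vanish. Otherwise one filter on
$A$ brings all the pairs to canonical form at once. It is thus enough to
consider the compact set $\cal M$ of states with $\rho_A=\id/2$. Let $s>0$ be
the maximum of the left hand side of Eq.~(\ref{main}) on $\cal M$, and let
$\rho$ attain it. From now on $i$ and $j$ run only over the partners with
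$\nu_j:=\nu(\rho_{AB_j})>0$.

Let $\ket{u_j}$ be a unit eigenvector of $\rho_{AB_j}$ for its largest
eigenvalue $q_j=(1+\nu_j)/2$. Define
\begin{gather*}
P_j=\proj{u_j},\qquad Y_j=\tr_{B_j}P_j,\\
Q_j=Y_j-P_j,\qquad Q=\textstyle\sum_jQ_j .
\end{gather*}
Then
\begin{equation}\label{eig}
P_j\rho_{AB_j}=q_jP_j,\qquad \rho_{AB_j}\ge q_jP_j .
\end{equation}
Tracing the inequality over $B_j$ gives $Y_j\le\id/(2q_j)<\id$. Since
$\tr Y_j=1$, it follows that $d_j:=\det Y_j>0$.

(a) {\it Optimality condition.} For every $\omega\in\cal M$, Eq.~(\ref{top})
gives
\[
-2\,\tr(Q_j\omega)=2\bra{u_j}\omega_{AB_j}\ket{u_j}-1\le\nu(\omega_{AB_j}).
\]
Hence $-2\,\tr(Q\omega)\le s$, with equality at $\omega=\rho$. So $\rho$
minimizes $\tr(Q\omega)$ over $\cal M$. This is a semidefinite program, and the
maximally mixed state is strictly feasible. By strong duality and
complementary slackness \cite{sdp} there is a Hermitian operator $Z$ on $A$
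such that $Q+Z\ge0$ and
\begin{equation}\label{slack}
(Q+Z)\rho=0 .
\end{equation}
We trace Eq.~(\ref{slack}) over $B_1\dots B_n$ and use Eq.~(\ref{eig}). The
result is $\sum_j(1/2-q_j)Y_j+Z/2=0$, that is,
\begin{equation}\label{Z}
Z=\textstyle\sum_j\nu_jY_j\ge0,\qquad \tr Z=s .
\end{equation}

(b) {\it An operator identity.} Denote by a hat the spin flip of qubit $A$
alone,
\[
\hat O=\sigma_y^A\,O^{\Gamma_A}\sigma_y^A=\id_A\otimes\tr_AO-O .
\]
For $2\times2$ matrices $a,b$ acting on $A$ we have $\hat aa=(\det a)\id$ and
$\widehat{aOb}=\hat b\,\hat O\,\hat a$.

Let $\ket e=\ket{01}-\ket{10}$ and $E=\proj e=\id-S$, where $S$ is the swap.
Then $\hat S=E$ and $ES=-E$. Write $\ket{u_j}=(X_j\otimes\id)\ket e$, so that
\[
P_j=X_jEX_j^\dagger,\quad Y_j=X_jX_j^\dagger,\quad Q_j=X_jSX_j^\dagger .
\]
Using $\hat X_j=(\det X_j)X_j^{-1}$ we find
\begin{align}
\hat Q_j&=d_j(X_j^\dagger)^{-1}EX_j^{-1}=d_jY_j^{-1}P_jY_j^{-1}\ge0,
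\label{hatQ}\\
\hat Q_jQ_j&=-d_j(X_j^\dagger)^{-1}EX_j^\dagger=-d_jY_j^{-1}P_j .
\label{diag}
\end{align}
For the cross terms we polarize $\hat aa=(\det a)\id$, which gives
\[
\hat ab+\hat ba=(\tr a\,\tr b-\tr\,ab)\,\id
=\bra e\hat a\otimes\hat b\ket e\,\id .
\]
For $i\ne j$, operators on $B_i$ commute with those on $B_j$. By bilinearity
we get $\hat Q_iQ_j+\hat Q_jQ_i=\id_A\otimes D_{ij}$, where
\[
D_{ij}=\bra e_{AA'}\,(\hat Q_i)_{AB_i}\otimes(\hat Q_j)_{A'B_j}\,\ket e_{AA'}
\]
and $A'$ is a copy of $A$. By Eq.~(\ref{hatQ}), $D_{ij}\ge0$. Adding all the
terms we obtain
\begin{equation}\label{capelli}
\hat QQ=\id_A\otimes D-\sum_jd_jY_j^{-1}P_j,\qquad D=\sum_{i<j}D_{ij}\ge0 .
\end{equation}
(This is a variant of the classical Capelli identity for a $2\times2$ matrix
with noncommuting entries.)

(c) {\it Conclusion.} Multiply Eq.~(\ref{slack}) from the left by $Z\hat Q$
and take the trace. Eqs.~(\ref{hatQ}) and (\ref{capelli}) give
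\begin{align}
0={}&\tr[(Z\otimes D)\rho]-\sum_jd_j\,\tr(ZY_j^{-1}P_j\rho_{AB_j})\nonumber\\
&+\sum_jd_j\bra{\xi_j}\rho_{AB_j}\ket{\xi_j},\label{three}
\end{align}
where $\ket{\xi_j}=ZY_j^{-1}\ket{u_j}$. The first term is nonnegative because
$Z\ge0$ and $D\ge0$. Next,
\[
\langle u_j|\xi_j\rangle=\tr(ZY_j^{-1}P_j)=\tr(ZY_j^{-1}Y_j)=s .
\]
The two relations in Eq.~(\ref{eig}) therefore yield
\[
\tr(ZY_j^{-1}P_j\rho_{AB_j})=q_js,\qquad
\bra{\xi_j}\rho_{AB_j}\ket{\xi_j}\ge q_js^2 .
\]
Thus Eq.~(\ref{three}) implies $0\ge(s^2-s)\sum_jd_jq_j$. The sum is
positive, so $s\le1$. $\blacksquare$

\medskip
There is no further constraint on the numbers $\nu_{AB_j}$. Take the state
(\ref{W}) with $n+1$ partners and discard the last one. In this way any
nonnegative $n$-tuple with sum at most one is realized, for any nonsingular
$\rho_A$.

The theorem extends to partners of any finite dimension, if $\nu$ is defined as
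the least $x\ge0$ with $\rho_{AB}\le(1+x)\rho_A\otimes\id$. For qubits this is
the same number, by Eq.~(\ref{flip}). Indeed, the top eigenvector of a
canonical marginal involves only a two dimensional subspace of $B_j$. A local
channel that acts trivially on this subspace and maps the rest into it does not
lower the weight of that vector.

Theorem 1 also has an operational meaning. Consider a channel from one qubit to
$n$ qubits. Let $F_j$ be the best singlet fraction that can be established with
the $j$th output in one use of the channel. It equals $(1+N)/2$, with $N$ the
negativity of the Choi state of the $j$th marginal channel \cite{pal}. Hence
$\sum_j(2F_j-1)\le1$. For one input state common to all receivers such a bound
follows from singlet monogamy \cite{kkr}. Here each receiver is credited with
the input that is optimal for that receiver alone.

We now relate $\nu$ to the concurrence and to the determinant based measure.

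\stat{Theorem 2.} For every two qubit state,
\begin{equation}\label{chain}
\pi_A\,\nu\le C\le\pi_A\sqrt\nu\le\pi\le\pi_A\,r(\nu).
\end{equation}
If the rank of the state is at most two, then $\pi=\pi_A\sqrt\nu$.

\stat{Proof.} All five members vanish on separable states, so let $\rho$ be
entangled. The canonical filter divides $C$, $\pi$, and $\pi_A$ by the same
number and preserves $\nu$ and the rank. We may thus assume $\rho_A=\id/2$,
i.e., $\pi_A=1$. The first inequality is then fact (ii).

By the remark preceding Eq.~(\ref{top}),
\[
\pi^4=\nu\,(1-2p_2)(1-2p_3)(1-2p_4).
\]
The three brackets lie in $[0,1]$ and add up to $2+\nu$. The inequality of
arithmetic and geometric means gives $\pi\le r(\nu)$. On the other hand, their
product is at least $1-2(p_2+p_3+p_4)=\nu$, with equality if $p_3=p_4=0$. This
proves $\sqrt\nu\le\pi$ and the statement about rank two.

It remains to show $C^2\le\nu$. Mixing with $\id/4$ preserves $\rho_A=\id/2$,
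so by continuity we may assume full rank. Choose $\Phi_1$ in Eq.~(\ref{bell})
to be the singlet. Then $C=-\tr(S\rho_{Bdiag})$. For any $U$ and $V$ one has
\[
(U\otimes V)S(U\otimes V)^\dagger=(X\otimes\id)S(X\otimes\id)^\dagger,
\quad X=UV^\dagger .
\]
Undoing the filter in (iii), we get $C=-\tr(XSX^\dagger\rho)$ for some $X$ on
$A$ with $\det X=1$. Since $S=\id-E$ and $\rho_A=\id/2$, this reads
\[
C=\bra u\rho\ket u-\tfrac12\langle u|u\rangle,\qquad
\ket u=(X\otimes\id)\ket e .
\]
In its Schmidt basis $\ket u=t\ket{00}+t^{-1}\ket{11}$ with $t>0$. Write the
block of $2\rho$ on the span of $\ket{00}$ and $\ket{11}$ as
\[
\begin{pmatrix}1-\alpha&c\\c^*&1-\beta\end{pmatrix}.
\]
Here $\alpha,\beta\ge0$, again because $\rho_A=\id/2$. Then
\[
C=\mathrm{Re}\,c-\tfrac12(t^2\alpha+t^{-2}\beta)\le|c|-\sqrt{\alpha\beta}.
\]
Let $1+m$ be the larger eigenvalue of the block. By Eq.~(\ref{top}),
$m\le\nu$. The characteristic equation gives
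$(m+\alpha)(m+\beta)=|c|^2\ge C^2+\alpha\beta$, that is,
\[
m(m+\alpha+\beta)\ge C^2>0 .
\]
The eigenvalue $1+m$ lies between the diagonal entry $1-\alpha$ and the trace
$2-\alpha-\beta$, so $0\le m+\alpha+\beta\le1$. Hence $C^2\le m\le\nu$.
$\blacksquare$

\medskip
Since $\pi_Ar(\nu)\le r(\pi_A\nu)$, Theorem 2 also gives
$r^{-1}(\pi)\le\pi_A\nu$. The interval $[\pi_A\nu,\pi_A\sqrt\nu]$ for the
concurrence is therefore always contained in the one of Eq.~(\ref{oldbounds}).
The price is that several four copy observables must be measured instead of
one. Combining the two theorems we obtain the following.

\stat{Corollary.} For every state of qubits $A,B_1,\dots,B_n$ with $\pi_A>0$,
\begin{gather}
\sum_jC_{AB_j}^2\le\pi_A^2\sum_j\nu_{AB_j}\le\pi_A^2,\label{c1}\\
\sum_j\left(\frac{\pi_{AB_j}}{\pi_A}\right)^4\le
\sum_jr^{-1}\!\left(\frac{\pi_{AB_j}}{\pi_A}\right)\le1,\label{c2}\\
\sum_jN_{AB_j}\le1+\sqrt{1-\pi_A^2}<2 .\label{c3}
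\end{gather}
For every $n$, the last inequality in Eq.~(\ref{c2}) is attained. No exponent
$0<\gamma<4$ makes $\sum_j\pi_{AB_j}^\gamma\le\pi_A^\gamma$ valid for all $n$.
For each value of $\pi_A$, the first bound in Eq.~(\ref{c3}) is the best one
that does not depend on $n$.

\stat{Proof.} Eqs.~(\ref{c1}) and (\ref{c2}) follow from Eqs.~(\ref{main}) and
(\ref{chain}) and from $r(x)^4\le x$ on $[0,1]$. Let
$w=(1+\sqrt{1-\pi_A^2})/2$ be the larger eigenvalue of $\rho_A$. By
Eq.~(\ref{nu}), $\rho_{AB_j}^\Gamma\ge-w\,\nu_{AB_j}\id$. Fact (i) then gives
$N_{AB_j}\le2w\,\nu_{AB_j}$, and Eq.~(\ref{c3}) follows.

By Eq.~(\ref{cloner}), $\chi_n$ attains the last inequality in
Eq.~(\ref{c2}). For this state
$\sum_j\pi_{AB_j}^\gamma\ge n\,(8/27n)^{\gamma/4}$, which is unbounded when
$\gamma<4$. Finally, take the state (\ref{W}) with $\eta_j=1/n$ and put
$y=(1-w)(1-1/n)$. Then
\[
N_{AB_j}=\sqrt{y^2+4w(1-w)/n}-y ,
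\]
and the sum over $j$ tends to $2w$ as $n\to\infty$. $\blacksquare$

\medskip
Eq.~(\ref{c1}) is the Osborne--Verstraete inequality, obtained here without
convex roofs and with every term replaced by one that is at least as large. The
gain can be arbitrarily large: on Bell diagonal marginals $\pi_A^2\nu$ equals
$C$ rather than $C^2$. Likewise, Eq.~(\ref{ov}) together with (ii) bounds the
sum of negativities by $\sqrt n\,\pi_A$, while Eq.~(\ref{c3}) bounds it by a
constant.

If all the marginals $\rho_{AB_j}$ have rank at most two, Theorem 1 becomes
$\sum_j\pi_{AB_j}^2\le\pi_A^2$. For pure states of three qubits this is not
new. It follows from Eq.~(\ref{mono3}), which also accounts for the deficit,
and by Eq.~(\ref{ident}) below it is the volume relation of Ref.~\cite{milne}.
In general the quadratic form is false. It fails already for $\chi_2$, the
counterexample of Ref.~\cite{cheng}, since $2r(1/2)^2=\sqrt{125/108}>1$.
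Eq.~(\ref{main}) is a form of this relation that holds for all states.

We finish with the factorization law. Let $\phi_+$ be the projector onto
$\ket{\phi_+}=(\ket{00}+\ket{11})/\sqrt2$. For a completely positive qubit map
$\Lambda$ put $\rho_\Lambda=\calI\otimes\Lambda(\phi_+)$. Define
\[
v(\rho)=-\det\big[\tr(\rho\,\sigma_k\otimes\sigma_l)\big]_{k,l=0}^3 .
\]
Then $|v|/\pi_A^4$ is the normalized volume of the steering ellipsoid
\cite{milne,cheng}, and $v(\phi_+)=1$. A map on the second qubit multiplies the
matrix in brackets by the transposed matrix of the map in the Pauli basis.
Hence
\begin{equation}\label{mult}
v(\calI\otimes\Lambda(\rho))=v(\rho)\,v(\rho_\Lambda).
\end{equation}
A filter $K\otimes L$ multiplies each of $v(\rho)$, $\det\rho$, and
$\det\rho^\Gamma$ by $|\det K\det L|^4$. On the operator (\ref{bell}) one finds
\begin{align}
v={}&(\lambda_1+\lambda_2+\lambda_3+\lambda_4)
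(\lambda_1+\lambda_2-\lambda_3-\lambda_4)\nonumber\\
&\times(\lambda_1-\lambda_2+\lambda_3-\lambda_4)
(\lambda_1-\lambda_2-\lambda_3+\lambda_4).\label{vbell}
\end{align}
With $g=\lambda_1^2+\lambda_2^2-\lambda_3^2-\lambda_4^2$, this equals
$g^2-4(\lambda_1\lambda_2-\lambda_3\lambda_4)^2$. The eigenvalues of
$\rho_{Bdiag}^\Gamma$ are $\frac12\sum_l\lambda_l-\lambda_k$, and so
$-16\det\rho_{Bdiag}^\Gamma=g^2-4(\lambda_1\lambda_2+\lambda_3\lambda_4)^2$.
By (iii) and continuity, for every $\rho\ge0$,
\begin{equation}\label{ident}
-16\det\rho^\Gamma=v(\rho)-16\det\rho .
\end{equation}
This is a rewriting of the formula for $\pi$ in Ref.~\cite{dem}; see also
Ref.~\cite{milne}. It shows that $v>0$ on entangled states. Whenever $v>0$ we
set
\begin{equation}\label{kappa}
\kappa(\rho)=\left(\frac{16\det\rho}{v(\rho)}\right)^{1/3},
\end{equation}
so that $\pi^4=v\max\{0,1-\kappa^3\}$. The number $\kappa$ is invariant under
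invertible filters, and $\rho$ is entangled iff $\kappa<1$.

\stat{Theorem 3.} Let $\rho$ be any two qubit state, $\Lambda$ any completely
positive qubit map, and $\rho'=\calI\otimes\Lambda(\rho)$. Then
\begin{equation}\label{fact}
\pi(\rho')\le\pi(\rho)\,\pi(\rho_\Lambda).
\end{equation}
If $\rho$ and $\rho_\Lambda$ are both entangled, one has the stronger
inequality
\begin{equation}\label{super}
\kappa(\rho')\ge\kappa(\rho)+\kappa(\rho_\Lambda).
\end{equation}

\stat{Proof.} If $\rho$ or $\rho_\Lambda$ is separable, so is $\rho'$, and
Eq.~(\ref{fact}) is trivial. Let both be entangled. Then $v(\rho')>0$ by
Eq.~(\ref{mult}). All quantities involved are continuous where $v>0$, so we may
assume that $\rho$ and $\rho_\Lambda$ have full rank.

Apply (iii) to $\rho$ with $\Phi_1=\phi_+$, and rescale the filter $K\otimes L$
so that $\lambda_1=1$. Entanglement means
$\lambda_2+\lambda_3+\lambda_4<1$. The four factors in Eq.~(\ref{vbell}) are
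then positive and add up to $4$, which gives $0<v(\rho_{Bdiag})\le1$. Now split
the filter as
\[
K\otimes L=(KL^T\otimes\id)\,\big((L^T)^{-1}\otimes L\big).
\]
The second factor preserves $v$ and maps $(\id\otimes a)\ket{\phi_+}$ to
$(\id\otimes LaL^{-1})\ket{\phi_+}$. It thus fixes $\ket{\phi_+}$. It also
preserves the orthogonal complement of $\ket{\phi_+}$, which corresponds to
traceless $a$. Treating $\rho_\Lambda$ in the same way, with the roles of the
qubits exchanged, we arrive at
\begin{align*}
\rho&=(G_1\otimes\id)(\phi_++W_1)(G_1\otimes\id)^\dagger,\\
\rho_\Lambda&=(\id\otimes G_2)(\phi_++W_2)(\id\otimes G_2)^\dagger .
\end{align*}
Here $G_k$ is invertible, $W_k\ge0$, $W_k\ket{\phi_+}=0$, and
$v_k:=v(\phi_++W_k)\in(0,1]$.

The second line says that
$\Lambda(a)=G_2[a+\Lambda'(a)]G_2^\dagger$, where $\Lambda'$ is the completely
positive map with $\rho_{\Lambda'}=W_2$. Therefore $\rho'$ is obtained by the
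filter $G_1\otimes G_2$ from
\[
\Xi=\phi_++W_1+W_2+\calI\otimes\Lambda'(W_1),
\]
and $v(\Xi)=v_1v_2$ by Eq.~(\ref{mult}). The last summand of $\Xi$ is positive
semidefinite, so dropping it does not increase the determinant. Let
$\det_\perp$ be the determinant on the three dimensional complement of
$\ket{\phi_+}$. Minkowski's determinant inequality \cite{hj} gives
\begin{align*}
(\det\Xi)^{1/3}&\ge[{\det}_\perp(W_1+W_2)]^{1/3}\\
&\ge({\det}_\perp W_1)^{1/3}+({\det}_\perp W_2)^{1/3}.
\end{align*}
Put $\kappa_1=\kappa(\rho)$ and $\kappa_2=\kappa(\rho_\Lambda)$. Filter
invariance gives $16\det_\perp W_k=v_k\kappa_k^3$, and hence
\[
\kappa(\rho')=\kappa(\Xi)\ge\kappa_1v_2^{-1/3}+\kappa_2v_1^{-1/3}
\ge\kappa_1+\kappa_2 .
\]
This is Eq.~(\ref{super}). Finally,
\[
1-\kappa(\rho')^3\le1-\kappa_1^3-\kappa_2^3\le(1-\kappa_1^3)(1-\kappa_2^3),
\]
and the right hand side is positive. Multiplying by
$v(\rho')=v(\rho)v(\rho_\Lambda)$ we obtain Eq.~(\ref{fact}). $\blacksquare$

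\medskip
Eq.~(\ref{fact}) is the inequality proposed in Ref.~\cite{dem}.
Eq.~(\ref{super}) can in addition certify that entanglement has vanished
altogether, which the product form cannot do for entangled $\rho$ and
$\rho_\Lambda$. By iteration, a sequence of qubit channels $\Lambda_k$ with
entangled Choi states is entanglement breaking as soon as
$\sum_k\kappa(\rho_{\Lambda_k})\ge1$.

The exponent $1/3$ in Eq.~(\ref{kappa}) cannot be lowered. The depolarizing
channel that shrinks the Bloch ball by a factor $t$ has
$\kappa^3=(1+3t)(1-t)^3/16t^3$. Applying it twice multiplies $\kappa$ by a
factor that tends to $2$ as $t\to1$, so no power $\kappa^\gamma$ with
$0<\gamma<1$ obeys Eq.~(\ref{super}).

In conclusion, we have shown that the positive root $\nu$ of a shifted
separability determinant is linearly monogamous in all multiqubit states, and
we have described completely how it can be shared. This strengthens the
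Osborne--Verstraete inequality and carries the monogamy of $\pi$ from three
qubits to any number of them. We have also proved the factorization law for
$\pi$ with mixed inputs. Our multiqubit relation is an inequality, and we do
not know whether its deficit can be written in terms of multipartite
invariants, as in Eq.~(\ref{mono3}). The proof relies on the spin flip of the
central qubit, so a central system of higher dimension will need a different
argument.

\end{document}
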